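\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof:}\;}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rG}{{\rm G}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}^{0,p}(\Sigma)}
\newcommand{\cG}{\mathcal{G}^{1,p}(\Sigma)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\Greg}{{\rm G}_{\rm reg}}
\newcommand{\pd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Logarithms and $L^2$-quasiconvexity of gauge orbits\\ over a Riemann surface}
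\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a closed Riemannian surface $\Sigma$, a compact Lie group $\rG$ with Lie algebra $\cg$, and an exponent $p>2$. On the trivial $\rG$-bundle, the gauge group $\cG=W^{1,p}(\Sigma,\rG)$ acts on the connections $\cA=L^p(\Sigma,T^*\Sigma\otimes\cg)$ by $u^*A=u^{-1}Au+u^{-1}\rd u$. Mrowka and Wehrheim \cite{MW} proved that the orbits are locally pathwise connected and uniformly locally quasiconvex in the $L^2$-metric. The difficulty is that $W^{1,2}(\Sigma)$ does not embed in $C^0(\Sigma)$. A gauge transformation that barely moves a connection in $L^2$ can therefore be far from its stabilizer in the uniform norm.

The main goal of this paper is a short proof of their theorem, in which the connecting path is given by a formula and no elliptic theory is used. A second, independent part removes the div-curl lemma from the proof of their local slice theorem. We do not revisit the applications to Lagrangians in \cite{MW}.

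\subsection{Short paths in gauge orbits}

In Sections~\ref{sec tools} and~\ref{sec orbits} we prove the following.

\begin{thm}\label{thm main}
For every $B\in\cA$ there are constants $C,\delta_0>0$, depending on the orbit $\mathcal O=\cG^*B$, with the following properties.
\begin{enumerate}
\item
Let $\varepsilon>0$. Any $A_0,A_1\in\mathcal O$ with $\|A_1-A_0\|_{L^2}\le\min\{\varepsilon/2C,\delta_0\}$ are joined by a continuous path in $\mathcal O$ that stays in the open $L^2$-ball of radius $\varepsilon$ about $A_0$.
\item
Any $A_0,A_1\in\mathcal O$ with $\|A_1-A_0\|_{L^2}\le\delta_0$ are joined by a path $[0,1]\to\mathcal O$, $t\mapsto A_t$, which is smooth in $\cA$ and satisfies
$$
\|\pd_tA_t\|_{L^2}\le C\|A_1-A_0\|_{L^2}\qquad\forall t\in[0,1].
$$
This path also serves in (i).
\item
Every irreducible\footnote{We call $B_0$ irreducible if its stabilizer acts trivially on $\cA$. For connected $\Sigma$ and $\rG$ this means that the stabilizer is the centre of $\rG$. This is the property used in \cite[Section~3]{MW}. Remark~\ref{rmk finite} shows that $C$ is also uniform if the stabilizer is only assumed to be finite.}
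$B_0\in\cA$ has an $L^2$-neighbourhood such that $C$ and $\delta_0$ can be chosen uniformly for $B$ in any $L^p$-bounded subset of it.
\end{enumerate}
If $\rG$ is connected and simply connected, then one can take $\delta_0=\infty$.
\end{thm}

Parts (i)--(iii) give \cite[Theorem~1.1]{MW}. The last assertion, that the orbits are globally quasiconvex, is a by-product of our method.

The proof in \cite{MW}, which is the only one known to us, puts the segment from $A_0$ to $A_1$ into Coulomb gauge and estimates the resulting path of gauge transformations. This takes a slice theorem on $L^2$-balls and an $L^2$-bound for the differential of the slice chart. Both are derived from elliptic estimates and covariant versions of the div-curl lemma. Our proof uses none of these ingredients.

The idea is visible for $\rG={\rm SU}(2)=S^3$ and $B=0$. The logarithm is smooth on $S^3\setminus\{-\one\}$. Its derivative grows like the inverse distance to $-\one$, which is square integrable in dimension three. Given $u:\Sigma\to S^3$, almost every translate $gu$ misses $-\one$, and averaging over $g$ yields a translate for which $\xi=\log(gu)$ satisfies $\|\rd\xi\|_{L^2}\le C\|\rd u\|_{L^2}$. The path $(e^{t\xi})^*0$ then runs from $0$ to $u^*0$ with $L^2$-speed exactly $\|\rd\xi\|_{L^2}$. For a general group the integrability comes from the Weyl integration formula. A general connection only requires an additional Poincar\'e inequality.

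Averaging over the position of a singular set is a device of Federer--Fleming \cite{FF}, used for Sobolev maps by Hardt--Lin \cite{HL}, whose extension theorem was applied to gauge transformations by Wehrheim \cite{We}. Closest to our use of it is the work of D\'avila--Ignat \cite{DI}, who lift circle valued maps of bounded variation by averaging over the branch cut; see \cite{CO} for other targets. Moving a surface off the singular elements of $\rG$ in order to lift it is the classical argument for $\pi_2(\rG)=0$, see \cite[V.7]{BtD}.

\subsection{Local slices without the div-curl lemma}

Although Theorem~\ref{thm main} no longer depends on it, the slice theorem of \cite{MW} is of interest in itself. (For slice theorems with critical norms in dimension four see Feehan \cite{Fe}.) Write
$$
S_B(\varepsilon)=\bigl\{B+a\in\cA \;\big|\; \rd_B^*a=0,\ \|a\|_{L^2}<\varepsilon\bigr\},
$$
where $\rd_B^*:L^p\to W^{-1,p}$ is dual to $\rd_B:W^{1,p'}\to L^{p'}$ and $\frac1p+\frac1{p'}=1$. The stabilizer $\Stab(B)$ acts freely on $S_B(\varepsilon)\times\cG$ by $(A,u)\cdot s=(s^*A,us)$.

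\begin{thm}\label{thm slice}{\bf (Local Slice Theorem)}
Given $B\in\cA$, there is $\varepsilon>0$ for which
$$
\cm:\bigl(S_B(\varepsilon)\times\cG\bigr)/\Stab(B)\to\cA,\qquad [A,u]\mapsto (u^{-1})^*A
$$
is a diffeomorphism onto an open set that contains every $A$ with $\|A-B\|_{L^2}<\varepsilon$.
\end{thm}

We prove this in Section~\ref{sec slice}. The argument that $\cm$ is a diffeomorphism onto its image is a condensed form of the one in \cite{MW}. The div-curl lemma is used there to show that the image contains an $L^2$-ball, and we replace it by an orthogonality relation.

\section{Logarithms and Poincar\'e inequalities}\label{sec tools}

This section provides the two estimates on which Theorem~\ref{thm main} rests. Both theorems split over the components of $\Sigma$, so from now on $\Sigma$ is connected. We realize $\rG$ as a closed subgroup of ${\rm O}(N)$ and use the inner product ${\rm tr}(XY^T)$ on matrices. (Another invariant inner product on $\cg$ would only change the constants.) The letter $C$ denotes constants that may change from line to line. We define $r\in(2,\infty)$ by $\frac1p+\frac1r=\frac12$ and recall that $W^{1,2}(\Sigma)\hookrightarrow L^r(\Sigma)$ is compact.

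We need three textbook facts about a compact connected group $\rG$, see \cite[IV.1, V.2, V.7]{BtD}. Let $T$ be a maximal torus with Lie algebra $\ct$. Choose positive roots $\alpha:\ct\to\mathbb R$, normalized so that for $\theta\in\ct$ the eigenvalues of $\ad_\theta$ on $\cg/\ct$ are $\pm i\alpha(\theta)$. Let $J$ be the conjugation invariant function on $\rG$ with
$$
J(e^\theta)=\prod_{\alpha>0}\bigl|1-e^{i\alpha(\theta)}\bigr|^2\qquad\forall\theta\in\ct,
$$
and let $\Greg=\{J>0\}$ be the set of regular elements.
\begin{itemize}
\item[(a)]
The set $\rG\setminus\Greg$ is a finite union of smooth images of compact manifolds of dimension at most $\dim\rG-3$. Hence its $\rho$-neighbourhood has volume $O(\rho^3)$, and $\pi_1(\Greg)\to\pi_1(\rG)$ is an isomorphism.
\item[(b)]
With $P=\{\theta\in\ct \mid 0<\alpha(\theta)<2\pi\ \forall\alpha>0\}$, the map $\rG/T\times P\to\Greg$, $(kT,\theta)\mapsto ke^\theta k^{-1}$ is a smooth covering.
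\item[(c)]
(Weyl integration formula) A conjugation invariant Borel function $\phi\ge0$ satisfies $\int_\rG\phi=\frac1w\int_T\phi J$. Here the Haar measures have mass one and $w$ is the order of the Weyl group. In particular $\int_\rG J^{-1}\le1$.
\end{itemize}

\begin{lem}\label{lem log}{\bf (Logarithm Lemma)}
There are $C,\varepsilon_0>0$, depending only on $\Sigma$ and $\rG$, such that every $u\in\cG$ with $\|\rd u\|_{L^2}<\varepsilon_0$ can be written as $u=g_0e^\xi$, with a constant $g_0\in\rG$ and $\xi\in W^{1,p}(\Sigma,\cg)$ satisfying
$$
\|\rd\xi\|_{L^2}\le C\|\rd u\|_{L^2}.
$$
If $\rG$ is connected and simply connected, then one can take $\varepsilon_0=\infty$.
\end{lem}

\Proof
The map $u$ is continuous, so after multiplying it by a constant we may assume that $\rG$ is connected.

\smallskip\noindent
{\it Step 1: $u$ induces the trivial map on $\pi_1$.}
This is automatic if $\rG$ is simply connected, and it is the only step that uses $\varepsilon_0$. The argument is standard, compare \cite{Wh}. By approximation in $W^{1,p}\subset C^0$ we may take $u$ to be smooth. Let $\gamma$ be one of finitely many smooth loops that generate $\pi_1(\Sigma)$. Embed $\Sigma$ in a Euclidean space, and for $y$ in a small ball let $\gamma_y$ be the nearest point projection of $\gamma+y$ to $\Sigma$. The maps $y\mapsto\gamma_y(t)$ are submersions, so by Fubini's theorem the average length of $u\circ\gamma_y$ is at most $C\|\rd u\|_{L^1}\le C\varepsilon_0$. For small $\varepsilon_0$, one of these loops is thus shorter than the injectivity radius of $\rG$. Hence $u\circ\gamma$ is contractible.

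\smallskip\noindent
{\it Step 2: $gu(\Sigma)\subset\Greg$ for almost every $g\in\rG$.}
Cover $\Sigma$ by $O(n^2)$ discs $U_i$ with radius $1/n$, centres $x_i$, and overlap bounded independently of $n$. Let $\rho_i$ be the diameter of $u(U_i)$. The inequalities of Morrey and H\"older give
$$
\rho_i\le Cn^{-1+2/p}\|\rd u\|_{L^p(U_i)},\qquad
\sum\nolimits_i\rho_i^2\le C\|\rd u\|_{L^p}^2 .
$$
If $gu(U_i)$ meets $\rG\setminus\Greg$, then $gu(x_i)$ is within $\rho_i$ of that set. By (a), the exceptional $g$ therefore have measure at most $C\sum_i\rho_i^3\le C\|\rd u\|_{L^p}^2\max_i\rho_i$, which tends to zero as $n\to\infty$.

\smallskip\noindent
{\it Step 3: Averaging.}
Let $g$ be as in Step~2. By Step~1 and (a), the map $gu:\Sigma\to\Greg$ is trivial on $\pi_1$, so it has a continuous lift $(kT,\theta)$ to the covering in (b). Put $\xi=k\theta k^{-1}$, so that $gu=e^\xi$. Locally $\xi$ is a smooth function of $gu$, hence $\xi\in W^{1,p}(\Sigma,\cg)$. The formula for the derivative of the exponential map reads
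$$
u^{-1}\rd u=\frac{1-e^{-\ad_\xi}}{\ad_\xi}\,\rd\xi .
$$
The operator on the right is normal, and its eigenvalues have modulus $1$ or $|1-e^{i\alpha(\theta)}|/\alpha(\theta)$. Since $0<\alpha(\theta)<2\pi$ and every factor of $J$ is at most $4$, we obtain pointwise
$$
|\rd\xi|^2\le C\,\frac{|\rd u|^2}{J(gu)}
$$
with $C$ depending only on $\rG$. By the invariance of Haar measure and (c),
$$
\int_\rG\biggl(\int_\Sigma\frac{|\rd u|^2}{J(gu)}\biggr)\rd g
=\|\rd u\|_{L^2}^2\int_\rG\frac1J\;\le\;\|\rd u\|_{L^2}^2 .
$$
So the inner integral is at most $\|\rd u\|_{L^2}^2$ for a set of $g$ of positive measure. Choose such a $g$ for which Step~2 holds, and put $g_0=g^{-1}$.
\QED

We turn to the second estimate. For $B\in\cA$ and a matrix valued function $f$ write $\rd_Bf=\rd f+[B,f]$. Then
\begin{equation}\label{basic}
u^*B-B=u^{-1}\rd_Bu,\qquad\quad
\|\rd_Bf-\rd f\|_{L^2}\le2\|B\|_{L^p}\|f\|_{L^r}.
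\end{equation}
Suppose that $f\in W^{1,2}$ and $\rd_Bf=0$. Then $\rd f=-[B,f]$ lies in $L^q$ for all $q<p$, so $f$ is bounded, and hence $f\in W^{1,p}$. Moreover $|f|$ is constant, because $\rd|f|^2=2\langle f,\rd_Bf\rangle$. Such $f$ are thus determined by their value at one point and form a finite dimensional algebra. Its $\rG$-valued elements make up the compact Lie group $\Stab(B)$, and its $\cg$-valued elements make up the Lie algebra of $\Stab(B)$.

\begin{lem}\label{lem poinc}{\bf (Poincar\'e inequality)}
Let $\cK\subset\cA$ be a weakly compact set of connections that all have the same stabilizer $H$. Then there is a constant $C$ such that for all $B\in\cK$ and $u\in\cG$
$$
\|su-\one\|_{W^{1,2}}\le C\|u^*B-B\|_{L^2},
$$
where $s\in H$ is any minimizer of $\|su-\one\|_{L^2}$.
\end{lem}

\Proof
Since $(su)^*B=u^*B$, we may replace $u$ by $su$ and assume that
\begin{equation}\label{min}
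\|u-\one\|_{L^2}\le\|u-h\|_{L^2}\qquad\forall h\in H .
\end{equation}
By \eqref{basic} with $f=u-\one$, it suffices to prove $\|u-\one\|_{L^r}\le C\|\rd_Bu\|_{L^2}$. If this fails, then there are $B_n\in\cK$ and $u_n=\one+\lambda_nf_n$ satisfying \eqref{min}, with
$$
\lambda_n>0,\qquad \|f_n\|_{L^r}=1,\qquad \|\rd_{B_n}f_n\|_{L^2}\to0 .
$$
The $\lambda_n$ are bounded since $\rG$ is compact, and the $f_n$ are bounded in $W^{1,2}$ by \eqref{basic}. For a subsequence we thus have $\lambda_n\to\lambda$ and $B_n\rightharpoonup B\in\cK$, while $f_n\to f$ weakly in $W^{1,2}$, strongly in $L^r$, and almost everywhere. It follows that $\|f\|_{L^r}=1$ and $\rd_Bf=0$.

If $\lambda>0$, then $u_n\to h:=\one+\lambda f$ in $L^2$, and $h\in\Stab(B)=H$. Now \eqref{min} gives $u_n\to\one$, so $f=0$.

If $\lambda=0$, then $f=\lim(u_n-\one)/\lambda_n$ takes values in $T_\one\rG=\cg$, so $e^{tf}\in H$ for all $t\in\mathbb R$. By \eqref{min} the function $\|u_n-e^{tf}\|_{L^2}^2$ is minimal at $t=0$. Hence $\langle f_n,f\rangle_{L^2}=0$ for all $n$, and again $f=0$.

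Both cases contradict $\|f\|_{L^r}=1$.
\QED

\begin{cor}\label{cor open}
If $B_0\in\cA$ is irreducible, then there is $\rho>0$ such that $\Stab(B)=\Stab(B_0)$ for all $B\in\cA$ with $\|B-B_0\|_{L^2}\le\rho$.
\end{cor}

\Proof
Irreducibility gives $\Stab(B_0)\subset\Stab(B)$. Conversely, let $u\in\Stab(B)$, and let $C$ and $s\in\Stab(B_0)$ be given by Lemma~\ref{lem poinc} for $\cK=\{B_0\}$. Then $f=su-\one$ satisfies $\rd_Bf=0$. So $|f|$ is constant, and
$$
{\rm vol}(\Sigma)^{1/2}|f|\le C\|\rd_{B_0}f\|_{L^2}
=C\bigl\|[B_0-B,f]\bigr\|_{L^2}\le2C\rho\,|f| .
$$
For $2C\rho<{\rm vol}(\Sigma)^{1/2}$ this forces $f=0$, that is $u=s^{-1}\in\Stab(B_0)$.
\QED

\section{$L^2$-geometry of the gauge orbits}\label{sec orbits}

We keep the conventions of Section~\ref{sec tools}. The Poincar\'e inequality reduces Theorem~\ref{thm main} to the following statement about the gauge group, in which no connection appears.

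\begin{thm}\label{thm path}
There are $C,\varepsilon_1>0$, depending only on $\Sigma$ and $\rG$, such that for every $u\in\cG$ with $\|u-\one\|_{W^{1,2}}\le\varepsilon_1$ there is a smooth path $[0,1]\to\cG$, $t\mapsto v_t$ from $\one$ to $u$ with
$$
\|(\pd_tv_t)v_t^{-1}\|_{W^{1,2}}\le C\|u-\one\|_{W^{1,2}}\qquad\forall t\in[0,1].
$$
If $\rG$ is connected and simply connected, then one can take $\varepsilon_1=\infty$.
\end{thm}

We first carry out the reduction and then write down the path.

\medskip\noindent{\bf Proof of Theorem~\ref{thm main}:}\;
Gauge transformations act on $\cA$ by affine maps that are isometric in both $L^2$ and $L^p$. So in (ii) we may assume that $A_0=B$ and $A_1=u^*B$. By Lemma~\ref{lem poinc} for $\cK=\{B\}$, we can choose $u$ such that
$$
\|u-\one\|_{W^{1,2}}\le C_\cK\|A_1-A_0\|_{L^2}.
$$
Put $\delta_0=\varepsilon_1/C_\cK$, take $v_t$ from Theorem~\ref{thm path}, and let $A_t=v_t^*B$. This is a smooth path in $\cA$ from $A_0$ to $A_1$. With $\zeta_t=(\pd_tv_t)v_t^{-1}$ we have $\pd_tA_t=v_t^{-1}(\rd_B\zeta_t)v_t$, so \eqref{basic} gives
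\begin{align*}
\|\pd_tA_t\|_{L^2}=\|\rd_B\zeta_t\|_{L^2}
&\le C\bigl(1+\|B\|_{L^p}\bigr)\|\zeta_t\|_{W^{1,2}}\\
&\le C\bigl(1+\|B\|_{L^p}\bigr)C_\cK\|A_1-A_0\|_{L^2},
\end{align*}
where $C$ depends only on $\Sigma$, $\rG$ and $p$. This proves (ii), with $\delta_0=\infty$ whenever $\varepsilon_1=\infty$. Under the hypothesis of (i), integration gives $\|A_t-A_0\|_{L^2}\le\varepsilon/2$, which proves (i).

For (iii) take $\rho$ from Corollary~\ref{cor open}. For every $R$ the set
$$
\cK=\bigl\{B\in\cA \;\big|\; \|B-B_0\|_{L^2}\le\rho,\ \|B\|_{L^p}\le R\bigr\}
$$
is closed, bounded and convex in $L^p$, hence weakly compact. Its elements all have the same stabilizer. So Lemma~\ref{lem poinc} provides a single constant $C_\cK$ for all $B\in\cK$, and the constants above are uniform on $\cK$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm path}:}\;
Take $\varepsilon_1<\varepsilon_0$ and write $u=g_0e^\xi$ as in Lemma~\ref{lem log}. Let $Y\in\cg$ be the mean value of $\xi$. By the ordinary Poincar\'e inequality,
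$$
\|\xi-Y\|_{W^{1,2}}\le C\|\rd\xi\|_{L^2}\le C\|u-\one\|_{W^{1,2}} .
$$
The exponential map is $1$-Lipschitz on skew-symmetric matrices. So the constant $h=g_0e^Y$ satisfies $|h-u|\le|\xi-Y|$ pointwise, and taking $L^2$-norms gives $|h-\one|\le C\|u-\one\|_{W^{1,2}}$. For small $\varepsilon_1$ it follows that $h$ lies in the identity component of $\rG$. A shortest geodesic from $\one$ to $h$ then provides $X\in\cg$ with
$$
h=e^X,\qquad |X|\le C|h-\one|\le C\|u-\one\|_{W^{1,2}} .
$$
If $\rG$ is connected and simply connected, no restriction on $\varepsilon_1$ was needed. Now define
$$
v_t=e^{tX}e^{-tY}e^{t\xi}.
$$
This path is smooth since $W^{1,p}$ is a Banach algebra. It starts at $\one$ and ends at $he^{-Y}e^\xi=u$. With $c_t=e^{tX}e^{-tY}$ we compute
$$
(\pd_tv_t)v_t^{-1}=X+c_t(\xi-Y)c_t^{-1}.
$$
Since $c_t$ is constant on $\Sigma$, conjugation by it preserves the $W^{1,2}$-norm. The bounds on $X$ and $\xi-Y$ therefore finish the proof.
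\QED

\begin{rmk}\label{rmk finite}\rm
The constant $C$ in Theorem~\ref{thm main}~(iii) remains uniform under a weaker notion of irreducibility, with $\delta_0$ depending on the orbit. Let $Z$ be the group of gauge transformations that act trivially on $\cA$. Assume only that $Z$ is open in $\Stab(B_0)$, as is the case when $\Stab(B_0)$ is finite.

In the proof of Corollary~\ref{cor open} we have $\|s-\one\|_{L^2}\le2\|u-\one\|_{L^2}$. So for $u\in\Stab(B)$ near $\one$ we get $s\in Z$, and that proof gives $u\in Z$. Thus $Z$ is open in $\Stab(B)$ for every $B$ in the set $\cK$ used for (iii). This is all that the case $\lambda=0$ in the proof of Lemma~\ref{lem poinc} requires of $H=Z$. That proof therefore yields $C_\cK$ and $\eta>0$ such that its inequality holds, with $H=Z$, for all $B\in\cK$ and $\|u-\one\|_{L^2}\le\eta$. Finally, by Lemma~\ref{lem poinc} for $\{B\}$, every point of the orbit sufficiently $L^2$-close to $B$ is of the form $u^*B$ with $\|u-\one\|_{L^2}\le\eta$. The proof of Theorem~\ref{thm main} now applies with the uniform constant $C_\cK$.
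\end{rmk}

\section{The local slice}\label{sec slice}

In this section we prove Theorem~\ref{thm slice}. Write $H=\Stab(B)$, let $\ch$ be its Lie algebra, and let $\ch^\perp\subset W^{1,p}(\Sigma,\cg)$ be the $L^2$-orthogonal complement. The only elliptic input is the standard fact that $\rd^*\rd:W^{1,p}\to W^{-1,p}$ is Fredholm of index zero.

By Rellich's theorem, $[B,\cdot\,]:W^{1,q}\to L^q$ is compact for $q=p$ and $q=p'$. Hence $\Delta_B=\rd_B^*\rd_B:W^{1,p}\to W^{-1,p}$ is also Fredholm of index zero, both on matrix valued and on $\cg$-valued functions. Testing $\Delta_Bf$ against $f$ shows that $\ker\Delta_B=\ker\rd_B$. The spaces $\im\Delta_B\subset\im\rd_B^*$ annihilate this kernel, so by the index both equal its annihilator. In particular $\|\rd_Bf\|_{L^p}\le C\|\Delta_Bf\|_{W^{-1,p}}$, and on $\cg$-valued functions $\Delta_B:\ch^\perp\to\im\rd_B^*$ is an isomorphism.

\medskip\noindent{\bf Proof of Theorem~\ref{thm slice}:}\;
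Let $B+a\in S_B(\varepsilon)$. The equation $\rd_B^*a=0$ also holds against matrix valued test functions, since $\rd_B$ preserves the splitting $\cg\oplus\cg^\perp$. For matrix valued $f\in W^{1,p}$ and smooth $\psi$, test it against $\psi f^T$. This gives
$$
|\langle af,\rd_B\psi\rangle_{L^2}|=|\langle a,\psi(\rd_Bf)^T\rangle_{L^2}|
\le\|a\|_{L^2}\|\rd_Bf\|_{L^p}\|\psi\|_{L^r}.
$$
Testing against $f^T\psi$ gives the same bound for $fa$. Since $W^{1,p'}\hookrightarrow L^r$, we can fix $\varepsilon>0$ so small that for all such $f$ and all $B+a,\,B+a'\in S_B(\varepsilon)$
\begin{equation}\label{half}
\|\rd_B^*(af-fa')\|_{W^{-1,p}}\le\tfrac12\|\Delta_Bf\|_{W^{-1,p}} .
\end{equation}

Firstly, $\cm$ is injective. Indeed, $u^*(B+a)=B+a'$ means $\rd_Bu=ua'-au$. Applying $\rd_B^*$ and \eqref{half} gives $\Delta_Bu=0$, so $u\in H$.

Secondly, $\cm$ is a local diffeomorphism. The tangent space of the quotient at $[B+a,u]$ is represented by the pairs $(\dot a,u\xi)$ with $\dot a\in\ker\rd_B^*$ and $\xi\in\ch^\perp$. The differential of $\cm$ sends such a pair to $u\beta u^{-1}$, where
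\begin{equation}\label{lin}
\beta=\dot a-\rd_B\xi-[a,\xi].
\end{equation}
Given $\beta\in L^p$, solving \eqref{lin} amounts to solving $\Delta_B\xi+\rd_B^*[a,\xi]=-\rd_B^*\beta$. By \eqref{half} with $a'=a$ and a Neumann series, there is a unique solution $\xi\in\ch^\perp$, and
\begin{equation}\label{xi}
\|\xi\|_{W^{1,p}}\le C\|\beta\|_{L^p}
\end{equation}
with $C$ independent of $a$. The inverse function theorem now shows that $\cm$ is a diffeomorphism onto an open subset of $\cA$.

Finally, let $b\in L^p$ with $\|b\|_{L^2}<\varepsilon$. We use the continuity method, as in \cite{U,MW}. Since $\im\cm$ is open and contains $B$, it suffices to show that if $B+tb\in\im\cm$ for all $0\le t<\tau$, where $0<\tau\le1$, then $B+\tau b\in\im\cm$. The space $\ch^\perp$ is invariant under conjugation by $H$, so it defines a connection on the principal $H$-bundle $S_B(\varepsilon)\times\cG$ over the quotient. Let $(B+a_t,u_t)$ be the horizontal lift of $\cm^{-1}(B+tb)$ starting at $(B,\one)$. Then $B+a_t=u_t^*(B+tb)$, and \eqref{lin} holds with
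$$
\dot a=\pd_ta_t,\qquad \xi=u_t^{-1}\pd_tu_t\in\ch^\perp,\qquad \beta=u_t^{-1}bu_t .
$$
By \eqref{xi}, $u_t^{-1}\pd_tu_t$ is bounded in $W^{1,p}$, and by Gronwall's inequality so are $u_t$ and $\pd_tu_t$. As $t\to\tau$, therefore, $u_t$ converges in $\cG$ and $a_t$ converges in $L^p$. Now $a_t$ is $L^2$-orthogonal to $\rd_B\xi$ by the slice condition, and to $[a_t,\xi]$ by the invariance of the inner product. Pairing \eqref{lin} with $a_t$ thus gives
$$
\tfrac12\pd_t\|a_t\|_{L^2}^2=\langle a_t,u_t^{-1}bu_t\rangle_{L^2}\le\|a_t\|_{L^2}\|b\|_{L^2}.
$$
Hence $\|a_t\|_{L^2}\le t\|b\|_{L^2}\le\|b\|_{L^2}<\varepsilon$. So the limit of $B+a_t$ lies in $S_B(\varepsilon)$, and $B+\tau b\in\im\cm$.
\QED

\end{document}
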